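\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,hyperref}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Deterministic Linear Representation of Gammoids in FPT Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a directed graph with a set of sources. The \emph{gammoid} of $G$ is the matroid in which a vertex set is independent if vertex-disjoint paths from the sources reach all its members. Algorithms that use gammoids usually need a linear representation. Such a representation is easy to find with random bits, but the known deterministic constructions take $n^{O(r)}$ time, where $r$ is the rank, or time quasi-polynomial in $n$.

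This paper shows that a linear representation of any gammoid can be computed deterministically in FPT time parameterized by the rank. Specifically, we represent the rank-$r$ truncation of a gammoid over $\mathbb{Q}$ in $2^{O(r^6\log r)}n^{O(1)}$ time. As applications, we derandomize the computation of representative families and Marx's matroid parity algorithm on gammoids.

The main obstacle is that we cannot afford to check the $n^{\Theta(r)}$ determinants that must be nonzero. We instead list an FPT number of linkages and choose arc weights that treat these linkages correctly. We prove that every remaining error can then be corrected by changing at most $r^3$ parameters, and that it is governed by a few polynomials of degree at most $13$. One explicit list of perturbations therefore corrects all errors.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

Let $G$ be a directed graph on $n$ vertices, and let $S$ and $U$ be vertex sets. A \emph{linkage} is a family of vertex-disjoint directed paths. A set $T$ is \emph{linked} if some linkage consists of $|T|$ paths that start in $S$ and end in $T$. The linked subsets of $U$ are the independent sets of a matroid, called a \emph{gammoid}. Gammoids are linear over $\mathbb{Q}$~\cite{IP73,Mason72}, so questions about disjoint paths and cuts can be translated into linear algebra. This translation underlies the parameterized matroid algorithms of Marx~\cite{Marx09} and the polynomial kernels of Kratsch and Wahlstr\"om~\cite{KW20}. Its first step is the following problem.

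\begin{quote}
\textbf{Gammoid Representation Problem:}
Given $G$, $S$, $U$, and $r\in\mathbb{Z}_{\geq 1}$, compute a matrix with $r$ rows and with columns indexed by $U$ such that the columns in $T\subseteq U$ are linearly independent exactly when $T$ is linked and $|T|\leq r$.
\end{quote}

If $r$ is the rank of the gammoid, the output represents the gammoid itself. For smaller $r$, it represents the truncation to rank $r$.

Random arc weights solve this problem in polynomial time. Removing the randomness is a long-standing open problem, even for transversal matroids~\cite{LMPSZ18}. Misra et al.~\cite{MPRS20} studied it with the rank as the parameter and gave a deterministic XP algorithm, with running time $\binom{n}{r}n^{O(1)}$. The isolation techniques of Fenner et al.~\cite{FGT16} and Gurjar and Thierauf~\cite{GT20} lead to running time quasi-polynomial in $n$. These results leave open whether the problem is fixed-parameter tractable, that is, deterministically solvable in $f(r)n^{O(1)}$ time.

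Two features make this question difficult. First, the output must be correct for $n^{\Theta(r)}$ sets, so we cannot fix the weights one at a time while checking every set. Second, the rank does not bound the lengths of the paths. The determinant of a single set can have degree $\Omega(n)$ in the weights, which rules out a direct use of color-coding.

\subsection{Our Results}

We answer the question affirmatively for all directed graphs. Table~\ref{tab:results} compares our result with earlier ones.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that solves the gammoid representation problem over $\mathbb{Q}$ in $2^{O(r^6\log r)}n^{O(1)}$ time.
\end{theorem}

The running time counts bit operations. The output is an integer matrix, and the bit lengths of its entries obey the same FPT bound. Our proof uses the positivity of the weights, so it does not give representations over finite fields. Whether polynomial time is possible for unbounded $r$ remains open.

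\begin{table}[t]
\centering
\begin{tabular}{c|c|c}
Running time & Type & Reference\\ \hline\hline
$n^{O(1)}$ & randomized & \cite{Marx09}\\ \hline
$\binom{n}{r}n^{O(1)}$ & deterministic & \cite{MPRS20}\\ \hline
$2^{(\log n)^{O(1)}}$ & deterministic & via \cite{FGT16,GT20}\\ \hline
$2^{O(r^6\log r)}n^{O(1)}$ & deterministic & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\caption{Algorithms for the gammoid representation problem.}\label{tab:results}
\end{table}

We also obtain the following consequences. The terms are defined in Section~\ref{sec:application}.

\begin{theorem}\label{thm:application}
For a gammoid given by a directed graph, there are deterministic FPT algorithms for
\begin{itemize}
\item computing a $q$-representative subfamily of size at most $\binom{p+q}{p}$ of a family of $p$-sets, parameterized by $p+q$, and
\item the $b$-parity problem with $k$ blocks, parameterized by $k+b$.
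\end{itemize}
\end{theorem}

\subsection{Framework Overview}\label{sec:overview}

In Section~\ref{sec:network}, we reduce to the case where $G=(V,E)$ has maximum degree at most three and $|S|=r$. We write $N:=|V|$, and we write $A[X,X']$ for the submatrix of $A$ with rows $X$ and columns $X'$. Disjoint paths are vertex-disjoint unless stated otherwise.

A \emph{base matrix} is an integer $V\times V$ matrix $M=\tau I-B$ such that $B[u,v]>0$ for $(u,v)\in E$, all other entries of $B$ are zero, and $\tau$ exceeds every row sum of $B$. We always write $W:=M^{-1}$. The matrix $W[S,U]$ is our first approximation of the output. It makes every set that is not linked dependent, but it may also make some linked sets dependent. To correct these errors, we replace $M$ by $M-D$, where $D$ is the diagonal matrix with entries $y_v$ for $v\in V$. For $Z\subseteq V$, let $D_Z$ be the diagonal matrix with an indeterminate $y_v$ at each $v\in Z$ and with zeros elsewhere.

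\subsubsection{From Base Matrix to Representation}

We need two properties of the base matrix. The first says that each error can be corrected with few variables.

\begin{definition}[repairable]
A base matrix $M$ is \emph{repairable} if every linked $T\subseteq U$ has a set $Z\subseteq V$ with $|Z|\leq r^3$ such that $(M-D_Z)^{-1}[S,T]$ has rank $|T|$.
\end{definition}

The second says that a chain of low-rank submatrices of $W$ occurs only near a small separator of $G$. For a \emph{level function} $\ell\colon V\to\mathbb{Z}$, let $V_{\leq i}:=\{v\colon \ell(v)\leq i\}$ and $V_{\geq i}:=\{v\colon \ell(v)\geq i\}$.

\begin{definition}[separating]
A level function is \emph{$\rho$-thin} if $\rank W[V_{\leq i},V_{\geq i+2}]\leq\rho$ for all $i\in\mathbb{Z}$. A base matrix is \emph{$(\rho,g)$-separating} if, for every $\rho$-thin level function and every $i$, each linkage from $V_{\leq i}$ to $V_{\geq i+7}$ has fewer than $g$ paths.
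\end{definition}

Each linked set corresponds to a minor of $M-D$. If $M$ is repairable, this minor has a monomial of degree at most $r^3$. We show that the lowest-degree part of the minor has a layered structure whose layers form a thin level function. If $M$ is also separating, this structure has a narrow interface in every seven layers. Cutting at the interfaces expresses the lowest-degree part in terms of a few polynomials of degree at most $13$. Such expressions have an explicit hitting set, and the exponent of $N$ in its size depends only on the constant $13$.

\subsubsection{Computing the Base Matrix}

We obtain both properties from a condition that is easy to enforce.

\begin{definition}[faithful]
A base matrix is \emph{faithful} to a linkage $\mathcal{P}$ if the following holds. For every family of disjoint subpaths of paths in $\mathcal{P}$, we have $\det W[X,X']\neq 0$, where $X$ and $X'$ are the sets of their first and last vertices.
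\end{definition}

Given a list of linkages, we can compute in polynomial time a base matrix that is faithful to all of them. It remains to choose the list.

For repairability, we grow linked sets from single vertices by repeatedly stepping across the minimum separator closest to $S$. This gives at most $N(2r)^r$ linkages. For separation, we list maximum flows that are found by a bounded search from a constant number of guessed vertices. We prove that if many disjoint paths climb seven levels of a $\rho$-thin level function, then some listed linkage climbs from $V_{\leq i}$ to $V_{\geq i+2}$ more than $\rho$ times for one $i$. This contradicts faithfulness.

\subsection{Further Related Work}

\subsubsection{Deterministic Matroid Representations}

Lokshtanov et al.~\cite{LMPSZ18} computed \emph{union representations} of transversal matroids in time quasi-polynomial in the rank. A union representation is a list of matrices such that a set is independent exactly when it is independent in one of them. Transversal matroids are the gammoids in which each path is a single arc, so long paths do not arise there. Lokshtanov et al.~\cite{LMPS18} truncated linear matroids deterministically, starting from a given representation. Harvey et al.~\cite{HKM05} preserved the ranks of several explicitly given mixed matrices at once, in time polynomial in their number.

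\subsubsection{Recent Progress on Derandomization}

Chatterjee et al.~\cite{CGGRT26} placed bipartite matching in NC; see also Kopparty and Saraf~\cite{KS26}. Their criterion tests the rank of a larger block matrix and does not assign a single vector to each element. Goel~\cite{Goel26} derived identity tests running in $2^{n^{o(1)}}$ time from recent lower bounds for the permanent. Neither result gives the bound of Theorem~\ref{thm:main}.

\subsubsection{Origins of the Techniques}

Increasing a rank by changing a few variables goes back to Geelen~\cite{Geelen99} and Ivanyos et al.~\cite{IKS10}. Branching on extremal minimum separators is due to Marx~\cite{Marx06}, and their connection with gammoids is central in~\cite{KW20}. Our search for large flows resembles flow-augmentation~\cite{KKPW22}, although we use no result about it. The potential argument in Lemma~\ref{lem:structure} is a matrix form of the optimality condition for weighted matroid intersection~\cite{Frank81}. Lemma~\ref{lem:hitting} combines the Jacobian method~\cite{ASSS16,BMS13} with a rank extractor in the style of Gabizon and Raz~\cite{GR08}. Like Viola's generator~\cite{Viola09}, it spends one seed per degree.

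\subsection{Organization}

Section~\ref{sec:usage} turns a repairable and separating base matrix into a representation. Section~\ref{sec:repair} constructs a list of linkages that forces repairability. Section~\ref{sec:separate} does the same for separation and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:application} proves Theorem~\ref{thm:application}.

\section{From Base Matrix to Representation}\label{sec:usage}

This section first normalizes the graph and collects the algebraic tools. It then describes the algorithm that corrects the errors of a base matrix.

\subsection{Normalizing the Graph}\label{sec:network}

We may assume the following conditions.
\begin{itemize}
\item[(N1)] $|S|=r$, $S\cap U=\emptyset$, and each vertex of $S$ has in-degree zero and out-degree one.
\item[(N2)] Each vertex has in-degree at most two, out-degree at most two, and total degree at most three.
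\item[(N3)] There are no loops, and for each arc $(a,b)$, either $a$ has out-degree one or $b$ has in-degree one.
\end{itemize}
To achieve them, add vertices $s_i,s_i'$ for $i\in\{1,\dots,r\}$, the arcs $(s_i,s'_i)$, and arcs from each $s_i'$ to all old sources. Take $\{s_1,\dots,s_r\}$ as the new source set. A subset of $U$ is now linked exactly when it was linked before and has size at most $r$. Next, for each non-source vertex $v$, route its incoming arcs through a binary in-tree and its outgoing arcs through a binary out-tree, each joined to $v$ by a single arc. A path from $S$ to $U$ that visits either tree also visits $v$, so the linked subsets of $U$ do not change. Finally, subdivide every arc. The resulting graph has size polynomial in $n+r$.

\subsection{Minors of Inverse Matrices}

Let $A$ be an invertible $V\times V$ matrix over a field. Jacobi's identity states that
\begin{equation}\label{eq:jacobi}
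\det A^{-1}[X,X']=\pm\det A[V\setminus X',V\setminus X]/\det A\qquad\text{if }|X|=|X'|.
\end{equation}
Every principal submatrix of a base matrix is strictly diagonally dominant and hence invertible. By the Neumann series, its inverse is nonnegative, and an entry of the inverse is positive exactly when the corresponding path exists in the induced subgraph. By~\eqref{eq:jacobi}, all principal submatrices of these inverses are invertible too. Subtracting $D_Z$ keeps every nonzero minor of any of these matrices nonzero, as we see by setting $y=0$.

We use two further identities. Let $A=M-D_Z$ and $C\subseteq V$. The Schur complement of $A^{-1}[C,C]$ in $A^{-1}$ is $A[V\setminus C,V\setminus C]^{-1}$. Its $(u,v)$ entry vanishes if $G-C$ has no path from $u$ to $v$. Thus, if $C$ meets every path from $X$ to $X'$, possibly at an end, then
\begin{equation}\label{eq:separator}
A^{-1}[X,X']=A^{-1}[X,C]\,\bigl(A^{-1}[C,C]\bigr)^{-1}A^{-1}[C,X'].
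\end{equation}
Next, let $M$ be any invertible matrix with inverse $W$, and let $|X|=|X'|$. Writing $(-y)^Z:=\prod_{v\in Z}(-y_v)$, we have
\begin{equation}\label{eq:expansion}
\det(I-WD)\cdot\det\bigl((M-D)^{-1}[X,X']\bigr)=\sum_{Z\subseteq V}(-y)^Z\det\begin{pmatrix}W[X,X']&W[X,Z]\\ W[Z,X']&W[Z,Z]\end{pmatrix}.
\end{equation}
Indeed, $(M-D)^{-1}=W+WD(I-WD)^{-1}W$, so both sides equal
\[
\det\begin{pmatrix}W[X,X']&W[X,V]D\\ -W[V,X']&I-WD\end{pmatrix}.
\]

The next lemma merges several matrices without inspecting their minors.

\begin{lemma}\label{lem:merge}
Given integer $V\times V$ matrices $A_1,\dots,A_t$, we can compute in polynomial time positive integers $c_1,\dots,c_t$ such that every minor that is nonzero in some $A_i$ is nonzero in $\sum_i c_iA_i$.
\end{lemma}
\begin{proof}
Let $A(s):=\sum_i\prod_{j\neq i}(s-j)A_i$. Since $A(i)$ is a nonzero multiple of $A_i$, each minor in question is a nonzero integer polynomial in $s$. Let $\beta\geq 1$ bound the absolute values of the input entries. The coefficients of these polynomials have absolute value at most $\Gamma:=N!\,(t\beta(t+1)!)^N$. A nonzero integer root divides the lowest nonzero coefficient, so $\Gamma+1$ is not a root. Take $c_i:=\prod_{j\neq i}(\Gamma+1-j)$.
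\end{proof}

\begin{lemma}\label{lem:faithful}
Given a list of linkages, we can compute in polynomial time a base matrix that is faithful to all of them.
\end{lemma}
\begin{proof}
For a linkage $\mathcal{P}$, let $B_{\mathcal{P}}$ be the $V\times V$ adjacency matrix of its arcs. Let $B_G$ be the adjacency matrix of $G$. Apply Lemma~\ref{lem:merge} to $3I-B_G$ and all the matrices $3I-B_{\mathcal{P}}$. By (N2), the result $M$ is a base matrix.

Consider disjoint subpaths of paths in $\mathcal{P}$, with first vertices $X$ and last vertices $X'$. If we order them along the paths, then $(3I-B_{\mathcal{P}})^{-1}[X,X']$ is triangular with nonzero diagonal. By~\eqref{eq:jacobi}, the complementary minor of $3I-B_{\mathcal{P}}$ is nonzero. This minor is also nonzero in $M$, and~\eqref{eq:jacobi} gives $\det W[X,X']\neq 0$.
\end{proof}

\subsection{The Lowest-Degree Part of a Minor}

The following lemma is where the two properties of the base matrix are used.

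\begin{lemma}\label{lem:structure}
Let $\rho:=4r^3$, and let $M$ be a repairable and $(\rho,g)$-separating base matrix. For every linked $T\subseteq U$, there is a set $S'\subseteq S$ of size $|T|$ such that the polynomial
\[
\det\bigl((M-D)[V\setminus T,V\setminus S']\bigr)\in\mathbb{Q}[y]
\]
is nonzero and its lowest-degree homogeneous part $Q_0$ has degree at most $r^3$. Moreover, $Q_0$ is a polynomial expression in at most $m:=r^3+49r^9(\rho+g)^2$ polynomials of degree at most $13$.
\end{lemma}
\begin{proof}
By repairability and~\eqref{eq:jacobi}, we can choose $S'$ so that the minor stays nonzero when all but at most $r^3$ variables are set to zero. It is multilinear, so it has a monomial of degree at most $r^3$. Identify both $S'$ and $T$ with an index set $J$ disjoint from $V$, and let
\[
L:=\begin{pmatrix}W[S',T]&W[S',V]\\ W[V,T]&W\end{pmatrix},
\]
with rows and columns indexed by $J\cup V$. In this proof, we abbreviate $L[X,X]$ to $L[X]$. By~\eqref{eq:jacobi} and~\eqref{eq:expansion}, the minor is a nonzero constant times $\sum_{Z\subseteq V}(-y)^Z\det L[J\cup Z]$. Let $Z_0$ be a smallest set with $\det L[J\cup Z_0]\neq 0$. Then $|Z_0|\leq r^3$.

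\emph{Pivoting.}
Let $P:=J\cup Z_0$ and $V':=V\setminus Z_0$. The principal pivot transform of $L$ on $P$ is
\[
\widehat L:=\begin{pmatrix}L[P]^{-1}&-L[P]^{-1}L[P,V']\\ L[V',P]L[P]^{-1}&L[V']-L[V',P]L[P]^{-1}L[P,V']\end{pmatrix}.
\]
Tucker's theorem (see~\cite{Tsatsomeros00}) states that $\det\widehat L[X]=\det L[P\triangle X]/\det L[P]$ for every $X$. Let $K:=\widehat L[V]$. On $V'\times V'$, the matrices $K$ and $W$ differ by a matrix of rank at most $|P|$. Hence
\[
\rank(K-W)\leq |P|+2|Z_0|\leq\rho.
\]
Define the cost $c(v):=1$ for $v\in V'$ and $c(v):=-1$ for $v\in Z_0$, so that $|Z_0\triangle X|=|Z_0|+c(X)$ for $X\subseteq V$. By the choice of $Z_0$, we have $\det K[X]=0$ whenever $c(X)<0$. Up to a nonzero constant,
\begin{equation}\label{eq:lowest}
Q_0=\sum_{X\colon c(X)=0}(-y)^{Z_0\triangle X}\det K[X].
\end{equation}

\emph{A thin level function.}
Let $H$ be the directed graph on $V$ with an arc $(u,v)$ for each nonzero entry $K[u,v]$, including loops. We claim that no cycle of $H$ has negative total cost. Otherwise, take such a cycle with the fewest vertices, and let $X$ be its vertex set. Since $\det K[X]=0$, some permutation $\sigma$ of $X$ other than this cycle also uses only arcs of $H$.

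For $v\in X$, let $I_v$ consist of the vertices strictly between $v$ and $\sigma(v)$ when we go forward along the cycle, with $I_v:=X\setminus\{v\}$ if $\sigma(v)=v$. Let $a\geq 1$ be the number of vertices $v$ with $I_v\neq\emptyset$. For each of them, $X\setminus I_v$ carries a shorter cycle, and so $c(I_v)\leq c(X)$. Since $\sigma$ is a permutation, all vertices of $X$ lie in the same number $b$ of the sets $I_v$. We have $b<a$ because $|I_v|<|X|$. On the other hand, $b\,c(X)=\sum_v c(I_v)\leq a\,c(X)$ gives $b\geq a$. This contradiction proves the claim.

Shortest-path potentials now give a function $\ell\colon V\to\mathbb{Z}$ with $\ell(v)\leq\ell(u)+c(v)$ for every arc $(u,v)$ of $H$. In particular, $K[V_{\leq i},V_{\geq i+2}]=0$ for all $i$. Thus $\ell$ is $\rho$-thin.

Call an arc \emph{tight} if equality holds, and let $K^*$ be obtained from $K$ by keeping only the tight arcs. A cover of $X$ by disjoint cycles of $H$ consists of tight arcs exactly when $c(X)=0$. Hence~\eqref{eq:lowest} equals $(-y)^{Z_0}\det(I-K^*\widehat D)$, where $\widehat D$ is diagonal with entries $y_v^{c(v)}$. Tight arcs inside $V'$ raise the level, so the block of $I-K^*\widehat D$ on $V'$ is unipotent. Eliminating this block gives
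\[
Q_0=\pm\det\bigl(D[Z_0]-\Phi\bigr).
\]
Here $\Phi[u,v]$, for $u,v\in Z_0$, is a sum over the tight walks from $u$ to $v$ whose inner vertices lie in $V'$. Each walk contributes the product of its entries of $K$ and the variables of its inner vertices.

Every such walk has $k:=\ell(v)-\ell(u)+1$ inner vertices. Thus $\Phi[u,v]=0$ if $k<0$, and it is a constant if $k=0$. Write $V_i:=\{x\in V'\colon\ell(x)=i\}$, $D_i:=D[V_i]$, and $e:=\ell(u)$. For $k\geq 1$,
\begin{equation}\label{eq:chain}
\Phi[u,v]=K[u,V_{e+1}]\,D_{e+1}\,K[V_{e+1},V_{e+2}]\,D_{e+2}\cdots D_{e+k}\,K[V_{e+k},v].
\end{equation}
The values of $k$ along any permutation of $Z_0$ sum to $|Z_0|$. Therefore, entries with $k>r^3$ do not contribute to the determinant.

\emph{Cutting the chain.}
Let
\[
\Pi_i:=K[V_i,V_{i+1}]\,D_{i+1}\cdots D_{i+6}\,K[V_{i+6},V_{i+7}].
\]
We show that $\Pi_i=A_iA_i'$, where $A_i$ has at most $h:=7(\rho+g)$ columns and all entries of $A_i$ and $A'_i$ are polynomials of degree at most six.

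Put $D':=D_{V'}$. An arc of $H$ raises the level by at most one, so $\Pi_i$ is the $(V_i,V_{i+7})$ block of $K(D'K)^6$. We have
\[
K(D'K)^6=W(D'W)^6+\sum_{j=0}^{6}(WD')^j(K-W)(D'K)^{6-j}.
\]
The sum on the right has a factorization of the required degree with inner dimension $7\rho$. The first term is the degree-six part of the power series $(M-D')^{-1}$. Since $M$ is $(\rho,g)$-separating, Menger's theorem gives a set $C$ with $|C|<g$ that meets all paths of $G$ from $V_i$ to $V_{i+7}$. By~\eqref{eq:separator}, the corresponding block of $(M-D')^{-1}$ is a product of two matrices of power series with inner dimension $|C|$. Its degree-six part is a sum of seven products of their homogeneous parts, which gives inner dimension at most $7g$. This proves the factorization.

If $k\leq 7$, then $\Phi[u,v]$ already has degree at most seven. Otherwise, the product~\eqref{eq:chain} contains consecutive blocks $\Pi_{e+1},\Pi_{e+8},\dots$, separated by single diagonal matrices and followed by a tail of degree at most seven. Substitute $\Pi_i=A_iA_i'$ and cut the product between each $A_i$ and $A_i'$. This writes $\Phi[u,v]$ as a product of at most $r^3$ matrices of size at most $h\times h$, whose entries have degree at most $6+1+6=13$. Over all pairs $u,v$, there are at most $r^9h^2$ such entries. Together with the variables in $Z_0$, they express $Q_0$.
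\end{proof}

\subsection{A Hitting Set for Compositions of Low-Degree Polynomials}

Let $\gamma(z):=(1,z,\dots,z^{N-1})\in\mathbb{Z}^V$.

\begin{lemma}\label{lem:hitting}
Let $q_1,\dots,q_m\in\mathbb{Q}[y]$ have degree at most $d$, let $Q\in\mathbb{Q}[q_1,\dots,q_m]$ be nonzero, and let $\mu\geq m^{2^d}$ be an integer. There exist $z_1,\dots,z_d\in\{0,\dots,\mu N\}$ such that $Q$ does not vanish identically on the linear span of
\[
\{\gamma(z_i+j)\colon 1\leq i\leq d,\ 0\leq j<\mu\}.
\]
\end{lemma}
\begin{proof}
We use induction on $d$. The claim is trivial if all $q_i$ are constant, which covers $d=0$. Otherwise, assume that $q_1,\dots,q_k$ form a transcendence basis of $\mathbb{Q}[q_1,\dots,q_m]$. By the Jacobian criterion, some $k\times k$ minor of their Jacobian matrix is nonzero. This minor is a polynomial in at most $m^2$ polynomials of degree at most $d-1$. By induction, it is nonzero at a point $p$ in the span given by some $z_1,\dots,z_{d-1}$.

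The polynomials $f_i(z):=\nabla q_i(p)\cdot\gamma(z)$, for $1\leq i\leq k$, are therefore linearly independent. We claim that
\[
\det\bigl(f_i(z+j)\bigr)_{1\leq i\leq k,\ 0\leq j<k}
\]
is a nonzero polynomial. After row operations, the $f_i$ are monic with distinct degrees $d_i$. After column operations, column $j$ contains their $j$-th forward differences. The coefficient of $z^{\sum_i d_i-\binom{k}{2}}$ is then the Vandermonde determinant of $d_1,\dots,d_k$, which proves the claim. The determinant has degree less than $\mu N$, so it is nonzero at some $z_d\in\{0,\dots,\mu N\}$.

By the Jacobian criterion again, $q_1,\dots,q_k$ remain algebraically independent on the affine space $p+\mathrm{span}\{\gamma(z_d+j)\colon 0\leq j<k\}$. Restriction to this space maps $\mathbb{Q}[q_1,\dots,q_m]$ onto a domain of the same transcendence degree. A proper quotient of a finitely generated domain has smaller dimension, so this map is injective. In particular, the restriction of $Q$ is nonzero.
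\end{proof}

\subsection{Computing the Representation}

Algorithm~\ref{alg:represent} tries all perturbations suggested by Lemma~\ref{lem:hitting} and merges them.

\begin{algorithm}[t]
\caption{Computing a representation from a base matrix.}\label{alg:represent}
\KwIn{a repairable and $(4r^3,g)$-separating base matrix $M$}
Let $m$ be as in Lemma~\ref{lem:structure}, $\mu:=m^{2^{13}}$, and $\mathcal{M}:=\{M\}$\;
\For{$z_1,\dots,z_{13}\in\{0,\dots,\mu N\}$}{
  \For{each sum $p$ of at most $r^3$ vectors $\gamma(z_i+j)$ with $0\leq j<\mu$, repetitions allowed}{
    Add $M-\varepsilon\,\mathrm{diag}(p)$ to $\mathcal{M}$ for each $\varepsilon\in\{1,\dots,N+1\}$\;
  }
}
Merge $\mathcal{M}$ into one matrix $M^*$ by Lemma~\ref{lem:merge}\;
\Return $\det(M^*)\cdot(M^*)^{-1}[S,U]$\;
\end{algorithm}

\begin{lemma}\label{lem:represent}
Algorithm~\ref{alg:represent} solves the gammoid representation problem in time polynomial in $(2rg)^{r^3}$ and the encoding length of $M$.
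\end{lemma}
\begin{proof}
The list $\mathcal{M}$ has at most $1+(\mu N+1)^{13}(13\mu+1)^{r^3}(N+1)$ members, and $\mu$ is polynomial in $r$ and $g$. This gives the running time. Since $M\in\mathcal{M}$, the matrix $M^*$ is invertible. By~\eqref{eq:jacobi}, the output columns in $T$ are independent exactly when $\det M^*[V\setminus T,V\setminus S']\neq 0$ for some $S'\subseteq S$ of size $|T|$.

Suppose that such a minor is nonzero. Every nonzero off-diagonal entry of $M^*$ lies on an arc. Hence there is a bijection $\pi\colon V\setminus T\to V\setminus S'$ that maps each vertex to itself or to an out-neighbor. Iterating $\pi$ from the vertices of $S'$ yields disjoint paths ending in $T$. Thus $T$ is linked.

Conversely, let $T$ be linked, and take $S'$ and $Q_0$ from Lemma~\ref{lem:structure}. By Lemma~\ref{lem:hitting}, there are $z_1,\dots,z_{13}$ for which $Q_0(\sum_{i,j}w_{ij}\gamma(z_i+j))$ is a nonzero polynomial in $w$. Its degree is at most $r^3$. By Newton interpolation, it is nonzero at some nonnegative integer vector with coordinate sum at most $r^3$. So $Q_0(p)\neq 0$ for a vector $p$ tried by the algorithm. The corresponding minor of $M-\varepsilon\,\mathrm{diag}(p)$ is then a nonzero polynomial in $\varepsilon$ of degree at most $N$. It is therefore nonzero in some member of $\mathcal{M}$, and hence in $M^*$.
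\end{proof}

\section{Framework for Repairability}\label{sec:repair}

In this section, we construct a list $\mathcal{L}_1$ of linkages such that every base matrix faithful to them is repairable.

Let $Y\subseteq V\setminus S$ be linked. A \emph{separator for $Y$} is a subset of $V\setminus S$ that meets every path from $S$ to $Y$. It may intersect $Y$. By Menger's theorem, its minimum size is $|Y|$; we can exclude the sources because (N1) lets us replace a source by its out-neighbor. It is well known that one minimum separator $C(Y)$ is \emph{closest} to $S$ and can be computed in polynomial time~\cite{Cygan15,KW20}. This means that the set $O(Y)$ of vertices reachable from $S$ in $G-C(Y)$ is contained in the corresponding set for every other minimum separator.

\begin{lemma}\label{lem:push}
If $a\in O(Y)\setminus S$, then $a\notin Y$ and $Y\cup\{a\}$ is linked.
\end{lemma}
\begin{proof}
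The first claim holds because $C(Y)$ is a separator. If $Y\cup\{a\}$ were not linked, it would have a separator of size $|Y|$. This would be a minimum separator for $Y$ after whose deletion $a$ is not reachable from $S$, contradicting $a\in O(Y)$.
\end{proof}

A \emph{push} adds to $Y$ a vertex of $O(Y)\setminus S$ that has an out-neighbor in $C(Y)$. By (N2), there are at most $2r$ choices. By Lemma~\ref{lem:push}, at most $r-1$ pushes can follow one another, starting from a singleton. We enumerate all sets $Y$ obtained by pushes from linked singletons in $U$. For each of them, we put one linkage from $S$ onto $Y$ into $\mathcal{L}_1$. The list has at most $N(2r)^r$ members.

\begin{lemma}\label{lem:repair}
A base matrix $M$ that is faithful to all linkages in $\mathcal{L}_1$ is repairable.
\end{lemma}
\begin{proof}
Let $T\subseteq U$ be linked and let $Z\subseteq V$. Put $M':=M-D_Z$ and $W':=(M')^{-1}$, and assume that $k:=\rank W'[S,T]<|T|$. It suffices to increase this rank by adding at most $r^2$ vertices to $Z$.

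Choose $S_0\subseteq S$ and $T_0\subseteq T$ of size $k$ such that $W'[S_0,T_0]$ is invertible, and let
\[
K:=W'-W'[V,T_0]\,W'[S_0,T_0]^{-1}\,W'[S_0,V].
\]
The rows $S_0$ and the columns $T_0$ of $K$ are zero. Let $d(v)\in\mathbb{Z}_{\geq 0}\cup\{\infty\}$ be the distance from $v$ to $T$ in the directed graph of the nonzero entries of $K$. For every $i\geq 0$, the matrix $K$ vanishes on $\{d\geq i+2\}\times\{d\leq i\}$, and so
\begin{equation}\label{eq:rankk}
\rank W'[\{d\geq i+2\},\{d\leq i\}]\leq k.
\end{equation}

We claim that some $s\in S$ has $d(s)\leq r^2+1$. Assume the contrary. Start with $i:=0$ and $Y_t:=\{t\}$ for each $t\in T$. As long as there are $t\in T$ and $a\in O(Y_t)$ such that $d(a)\leq i+1$ and $a$ has an out-neighbor in $C(Y_t)$, add $a$ to $Y_t$ and increase $i$ by one. While $i\leq r^2$, the vertex $a$ is not a source, so the step is a push. Hence the process stops after at most $r(r-1)$ steps. At that point,
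\begin{itemize}
\item $Y_t\subseteq\{d\leq i\}$ for every $t\in T$, and
\item every vertex of $O(Y_t)$ with an out-neighbor in $C_t:=C(Y_t)$ has $d\geq i+2$.
\end{itemize}
The set $C_t$ meets all paths from $O(Y_t)$ to $Y_t$. Thus~\eqref{eq:separator} gives
\[
W'[O(Y_t),Y_t]=W'[O(Y_t),C_t]\,W'[C_t,C_t]^{-1}\,W'[C_t,Y_t].
\]
By faithfulness, $W[S,Y_t]$ has full column rank, and so does $W'[S,Y_t]$. Since $S\subseteq O(Y_t)$, the square matrix $W'[C_t,Y_t]$ is invertible. Therefore $W'[O(Y_t),Y_t]$ and $W'[O(Y_t),C_t]$ have the same column space.

Let $C:=\bigcup_t C_t$. Let $O$ be the set of vertices reachable from $S$ in $G-C$, and let $A$ consist of the vertices of $O$ with an out-neighbor in $C$. We have $O\subseteq O(Y_t)$ for every $t$, and hence $A\subseteq\{d\geq i+2\}$. The equality of column spaces and~\eqref{eq:rankk} imply
\[
\rank W'[A,C]=\rank W'\Bigl[A,\bigcup_t Y_t\Bigr]\leq k.
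\]
On the other hand, every arc leaving $O$ goes from $A$ to $C$. The $(O,C)$ block of $M'W'=I$ thus yields
\[
W'[A,C]=\bigl(M'[O,O]^{-1}\bigr)[A,A]\cdot B[A,C]\cdot W'[C,C].
\]
The outer factors are invertible, so $\rank B[A,C]\leq k$. But each of the $|T|$ disjoint paths from $S$ to $T$ contains an arc from $A$ to $C$. By (N3), no arc joins the tail of one of these arcs to the head of another. They therefore give a diagonal submatrix of $B[A,C]$ of rank $|T|>k$. This contradiction proves the claim.

Take a shortest path $s=v_0,v_1,\dots,v_e=t$ from such a source to $T$ in the graph of $K$, and let $Z':=\{v_1,\dots,v_{e-1}\}$. Then $|Z'|\leq r^2$, $s\notin S_0$, and $t\notin T_0$. The submatrix of $K$ with rows $v_0,\dots,v_{e-1}$ and columns $v_1,\dots,v_e$ is triangular with nonzero diagonal. Apply~\eqref{eq:expansion} to $M'$ with fresh variables $y'$, rows $S_0\cup\{s\}$, and columns $T_0\cup\{t\}$. By taking a Schur complement, the coefficient of $(y')^{Z'}$ is $\pm\det W'[S_0,T_0]$ times this triangular determinant, so it is nonzero. Set $y'_v=0$ outside $Z'$. The resulting minor depends on $y_v$ and $y'_v$ only through their sum, and so $(M-D_{Z\cup Z'})^{-1}[S,T]$ has rank at least $k+1$.
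\end{proof}

\section{Framework for Separation}\label{sec:separate}

In this section, we construct a list $\mathcal{L}_2$ of linkages such that every base matrix faithful to them is $(\rho,g)$-separating. Let $\rho\geq 1$ and define
\[
\lambda:=9(\rho+1),\qquad \kappa:=\lambda^2(\lfloor\log_2N\rfloor+1)^2,\qquad \beta:=6(2\rho+1)\lambda^2,
\]
\[
g:=2\rho+2\beta\rho^2\bigl(2\kappa(\rho+1)^2\bigr)^{\lambda}.
\]

\subsection{Listing the Linkages}

A \emph{state} is a pair $(Y,Y')$ of disjoint nonempty vertex sets. For each state, a fixed deterministic algorithm computes a largest family of arc-disjoint simple paths from $Y$ to $Y'$. We call them the \emph{flow paths} and their number the \emph{value} of the state. The \emph{residual graph} is obtained from $G$ by reversing their arcs. We number the vertices of each flow path $1,2,\dots$ from its start. A state is \emph{full} if its value is at least $\lambda$.

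A full state has $\rho+1$ vertex-disjoint flow paths, which can be found greedily. Indeed, by (N2), two flow paths can share a vertex only if it is an end of one of them, and each end lies on at most two other flow paths. Among any $j$ flow paths there are thus at most $4j$ intersecting pairs. Hence the intersection graph is $8$-degenerate and $9$-colorable.

We define three kinds of moves on states that are not full. A move is allowed only if the vertices it names exist and the result is a state.
\begin{itemize}
\item A \emph{sink move} considers the set of vertices reachable from $Y$ in the residual graph. It adds to $Y'$ the tail of an arc of $G$ that leaves this set.
\item A \emph{source move} considers the set of vertices that reach $Y'$ in the residual graph. It adds to $Y$ the head of an arc of $G$ that enters this set.
\item A \emph{move guided by $(w,w')\in V^2$} consists of two steps, either of which may be skipped. Both refer to the residual graph before the move.
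\begin{enumerate}
\item Choose a flow path $F$ and an integer $0\leq a\leq\log_2N$. Let $z$ be the first vertex of $F$ that reaches $w$ in the residual graph. Add to $Y$ the first vertex of $F$ at or after $z$ whose number is divisible by $2^a$.
\item Choose a flow path $F'$ and an integer $0\leq a'\leq\log_2N$. Let $z'$ be the last vertex of $F'$ that is reachable from $w'$ in the residual graph. Add to $Y'$ the last vertex of $F'$ at or before $z'$ whose number is divisible by $2^{a'}$.
\end{enumerate}
\end{itemize}
The arcs considered by a sink move or a source move form a minimum cut, so there are fewer than $\lambda$ choices. For fixed $(w,w')$, a guided move has at most $\kappa$ choices.

We enumerate two collections of states, over all choices of $u,v,w,w'\in V$.
\begin{itemize}
\item $\mathcal{S}_1$ contains the states obtained from $(\{u\},\{v\})$ by at most $\lambda$ moves, all guided by the same pair $(w,w')$.
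\item Call the vertex set $R$ of a subpath of a flow path of a non-full state in $\mathcal{S}_1$ a \emph{segment}. For each segment $R$, the collection $\mathcal{S}_2$ contains the states obtained from $(R,\{v\})$ by at most $\lambda$ sink moves, and those obtained from $(\{u\},R)$ by at most $\lambda$ source moves.
\end{itemize}
For each non-full state in $\mathcal{S}_1$, the list $\mathcal{L}_2$ contains each flow path as a linkage by itself. For each full state in $\mathcal{S}_1\cup\mathcal{S}_2$, it contains a linkage of $\rho+1$ flow paths. We can compute $\mathcal{L}_2$ in $(\lambda\log N)^{O(\lambda)}N^{O(1)}$ time.

For the analysis, fix a base matrix $M$ that is faithful to all linkages in $\mathcal{L}_2$, and a $\rho$-thin level function $\ell$. An \emph{$i$-ascent} is a path from $V_{\leq i}$ to $V_{\geq i+2}$. Comparing the definitions of faithfulness and thinness gives the following.

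\begin{lemma}\label{lem:ascent}
For each $i$, a linkage in $\mathcal{L}_2$ contains at most $\rho$ disjoint $i$-ascents as subpaths. In particular, no state $(Y,Y')\in\mathcal{S}_1\cup\mathcal{S}_2$ with $Y\subseteq V_{\leq i}$ and $Y'\subseteq V_{\geq i+2}$ is full.
\end{lemma}

\subsection{Finding a Bundle}

A \emph{bundle} consists of vertices $u\in V_{\leq 0}$ and $v\in V_{\geq 7}$ and disjoint paths $Q_j$, for $j\in J$, with the following properties. Here $w_j$ and $w'_j$ denote the first and last vertices of $Q_j$.
\begin{itemize}
\item All vertices of $Q_j$ have levels in $\{1,\dots,6\}$.
\item There is an \emph{entry path} from $u$ to $w_j$ whose vertices other than $w_j$ lie in $V_{\leq 1}$.
\item There is an \emph{exit path} from $w'_j$ to $v$ whose vertices other than $w'_j$ lie in $V_{\geq 6}$.
\end{itemize}
The entry and exit paths of different indices may overlap. Thinness forces many disjoint paths to have such common ends.

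\begin{lemma}\label{lem:bundle}
If there are $g$ disjoint paths from $V_{\leq 0}$ to $V_{\geq 7}$, then there is a bundle with $|J|\geq(g-2\rho)/\rho^2$.
\end{lemma}
\begin{proof}
Fix $i$, and write $X:=V_{\leq i}$, $X':=V_{\geq i+2}$, and $H:=V\setminus(X\cup X')$. Let
\[
\Theta_i:=B[X,X']+B[X,H]\,M[H,H]^{-1}\,B[H,X'].
\]
All matrices on the right are nonnegative. Thus $\Theta_i[a,b]>0$ exactly when some path from $a$ to $b$ has all its inner vertices at level $i+1$. Let $\widetilde M$ be the Schur complement of $M[H,H]$ in $M$. Its $(X,X')$ block is $-\Theta_i$, and its inverse is $W[X\cup X',X\cup X']$. Hence
\[
\widetilde M[X,X]\,W[X,X']=\Theta_i\,W[X',X'],
\]
and so $\rank\Theta_i\leq\rho$.

Shorten the given paths $P_j$ so that their inner vertices have levels in $\{1,\dots,6\}$. Let $w_j$ be the first vertex of $P_j$ in $V_{\geq 2}$. If $\ell(w_j)\geq 6$, then $w_j$ is the head of an arc $(a_j,w_j)$ of $P_j$ from $V_{\leq 1}$ to $V_{\geq 3}$. By (N3), the entry $\Theta_1[a_j,w_j]$ is the only nonzero entry in its row or the only one in its column. Each alternative occurs for at most $\rho$ indices, since the arcs are disjoint. Discard these at most $2\rho$ paths.

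On each remaining path, let $w'_j$ be the last vertex in $V_{\leq 5}$. It lies at or after $w_j$. Let $Q_j$ be the subpath from $w_j$ to $w'_j$.

Consider a square matrix of rank at most $\rho$ with nonzero diagonal. Every column has a nonzero entry in one of at most $\rho$ basis rows, so one row is nonzero in at least a $1/\rho$ fraction of the columns. Apply this to the submatrix of $\Theta_0$ whose rows are the first vertices of the $P_j$ and whose columns are the $w_j$. We obtain a vertex $u$ with entry paths for at least a $1/\rho$ fraction of the indices. Restrict to those indices, and apply the transposed statement to the submatrix of $\Theta_5$ whose rows are the $w'_j$ and whose columns are the last vertices of the $P_j$. This gives $v$ and the exit paths.
\end{proof}

\subsection{Bounding the Size of a Bundle}

Fix a bundle. We first use $\mathcal{S}_2$ to show that the flow paths of a non-full state in $\mathcal{S}_1$ avoid most of it.

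\begin{lemma}\label{lem:segment}
A segment $R$ with $R\subseteq V_{\leq 4}$ or $R\subseteq V_{\geq 3}$ meets fewer than $\lambda$ of the paths $Q_j$.
\end{lemma}
\begin{proof}
Assume that $R\subseteq V_{\leq 4}$ meets at least $\lambda$ of them. Consider a non-full state $(R,Y')$ with $v\in Y'\subseteq V_{\geq 6}$. Let $O$ be the set of vertices reachable from $R$ in its residual graph. Then $v\notin O$, and fewer than $\lambda$ arcs of $G$ leave $O$. Some $Q_j$ meets $R$ and contains none of their tails. Hence $w'_j\in O$, and the exit path of $j$ leaves $O$ along an arc whose tail $a$ differs from $w'_j$. Thus $a\in V_{\geq 6}$.

Adding $a$ to $Y'$ is a sink move. It increases the value because $a\in O$. Starting from $(R,\{v\})$, we therefore reach a full state in $\mathcal{S}_2$ whose second set lies in $V_{\geq 6}$. This contradicts Lemma~\ref{lem:ascent} with $i=4$.

The case $R\subseteq V_{\geq 3}$ is symmetric. Start from $(\{u\},R)$, and use the entry paths to find source moves that add vertices of $V_{\leq 1}$. The resulting full state contradicts Lemma~\ref{lem:ascent} with $i=1$.
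\end{proof}

\begin{lemma}\label{lem:avoid}
The flow paths of a non-full state in $\mathcal{S}_1$ together meet fewer than $\beta$ of the paths $Q_j$.
\end{lemma}
\begin{proof}
Fix a flow path $F$ and a level $i\in\{1,\dots,6\}$. Consider the maximal subpaths of $F$ that have all levels in $\{i-1,i,i+1\}$ and contain a vertex of level $i$. Between two consecutive ones, $F$ visits $V_{\geq i+2}$ or $V_{\leq i-2}$. The first case gives an $i$-ascent that starts in the earlier subpath and ends before the later one. The second gives an $(i-2)$-ascent that starts after the earlier subpath and ends in the later one. Ascents of the same kind obtained from different gaps are disjoint. By Lemma~\ref{lem:ascent}, there are at most $2\rho+1$ such subpaths.

Each of them is a segment contained in $V_{\leq 4}$ if $i\leq 3$, and in $V_{\geq 3}$ if $i\geq 4$. Every vertex of $F$ on some $Q_j$ lies in one of these segments for some $i$. Summing the bound of Lemma~\ref{lem:segment} over all segments, six levels, and fewer than $\lambda$ flow paths proves the claim.
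\end{proof}

Each path $Q_j$ that avoids the flow can be used to increase the value. We cannot afford to guess a new path at each step. The rounding in a guided move lets many indices lead to the same state, so that one pair of vertices can guide all moves.

\begin{lemma}\label{lem:smallbundle}
Every bundle has $|J|<2\beta\bigl(2\kappa(\rho+1)^2\bigr)^{\lambda}$.
\end{lemma}
\begin{proof}
Assume the contrary. For $t=0,\dots,\lambda$, we construct a state $(Y_t,Y'_t)$ and a set $J_t\subseteq J$ with the following properties.
\begin{itemize}
\item[(i)] $u\in Y_t\subseteq V_{\leq 2}$, $v\in Y'_t\subseteq V_{\geq 5}$, and the state has value at least $t$.
\item[(ii)] For each $j\in J_t$, the state is obtained from $(\{u\},\{v\})$ by $t$ moves guided by $(w_j,w'_j)$.
\item[(iii)] $|J_t|\geq 2\beta\bigl(2\kappa(\rho+1)^2\bigr)^{\lambda-t}$.
\end{itemize}
Each such state belongs to $\mathcal{S}_1$ and is not full by Lemma~\ref{lem:ascent}. For $t=\lambda$, this contradicts (i).

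For $t=0$, take $(\{u\},\{v\})$ and $J_0:=J$. Suppose that the construction has reached $t<\lambda$. By Lemma~\ref{lem:avoid}, at least half of the indices $j\in J_t$ have $Q_j$ disjoint from all flow paths. Fix such an index. We describe a move guided by $(w_j,w'_j)$.

If $u$ reaches $w_j$ in the residual graph, skip the first step. Otherwise, the entry path of $j$ contains an arc $(b,z)$ such that $z$ reaches $w_j$ in the residual graph and $b$ does not. This arc lies on a flow path $F$. The residual graph contains the reverse of $F$, so $z$ is the first vertex of $F$ that reaches $w_j$. Since $Q_j$ avoids $F$, we have $z\neq w_j$, and hence $\ell(z)\leq 1$.

Let $R$ be the maximal subpath of $F$ that contains $z$ and lies in $V_{\leq 2}$. For fixed $F$, there are at most $\rho+1$ possibilities for $R$. Indeed, each possibility that does not contain the end of $F$ gives a $1$-ascent ending at the next vertex of $F$, and these ascents are disjoint. Let $p$ and $e$ be the numbers of $z$ and of the last vertex of $R$. Choose the largest $a$ such that $[p,e]$ contains a multiple of $2^a$. This multiple is unique, since one of two consecutive multiples is divisible by $2^{a+1}$. The first step with the choice $(F,a)$ therefore adds the vertex $x$ with number $2^a\lfloor e/2^a\rfloor$. This vertex lies in $V_{\leq 2}$ and depends only on $F$, $a$, and $R$. It reaches $z$, and hence $w_j$, in the residual graph.

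The second step is symmetric. Skip it if $w'_j$ reaches $v$ in the residual graph. Otherwise, the exit path gives a flow path $F'$ whose last vertex $z'$ reachable from $w'_j$ has level at least six. Let $R'$ be the maximal subpath of $F'$ that contains $z'$ and lies in $V_{\geq 5}$. Counting $4$-ascents shows that there are at most $\rho+1$ possibilities for $R'$. Choosing $a'$ as above, we add a vertex $x'\in R'$ at or before $z'$ that depends only on $F'$, $a'$, and $R'$.

Put $x:=u$ or $x':=v$ if the corresponding step is skipped. The residual graph contains a walk from $x$ through $Q_j$ to $x'$. Thus the move increases the value, and the new state satisfies (i). As $j$ varies, at most $\kappa(\rho+1)^2$ different states arise. Let $(Y_{t+1},Y'_{t+1})$ be the most frequent one, and let $J_{t+1}$ consist of the indices that lead to it. Then (ii) and (iii) hold as well.
\end{proof}

Adding a constant to a level function preserves thinness. Lemmas~\ref{lem:bundle} and~\ref{lem:smallbundle} and the definition of $g$ therefore give the following.

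\begin{lemma}\label{lem:separate}
A base matrix that is faithful to all linkages in $\mathcal{L}_2$ is $(\rho,g)$-separating.
\end{lemma}

We can now assemble the algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize the graph as in Section~\ref{sec:network} and set $\rho:=4r^3$. Compute $\mathcal{L}_1$ and $\mathcal{L}_2$, and use Lemma~\ref{lem:faithful} to obtain a base matrix $M$ that is faithful to all their linkages. This takes $(2r\log N)^{O(r^3)}N^{O(1)}$ time. By Lemmas~\ref{lem:repair} and~\ref{lem:separate}, $M$ is repairable and $(\rho,g)$-separating, with $g=(2r\log N)^{O(r^3)}$. By Lemma~\ref{lem:represent}, Algorithm~\ref{alg:represent} returns a representation in $(2r\log N)^{O(r^6)}N^{O(1)}$ time. The stated bound follows from $(\ln N)^k\leq k!\,N$.
\end{proof}

\section{Application}\label{sec:application}

We prove Theorem~\ref{thm:application}. Both algorithms are known for matroids given by a representation. We include the short arguments to show that they work over $\mathbb{Q}$ with the output of Theorem~\ref{thm:main}.

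\subsection{Representative Families}

Let $\mathcal{A}$ be a family of $p$-element subsets of $U$. We say that $X$ \emph{fits} $Y$ if $X\cap Y=\emptyset$ and $X\cup Y$ is linked. A subfamily $\mathcal{A}'\subseteq\mathcal{A}$ is \emph{$q$-representative} if, for every $Y\subseteq U$ with $|Y|\leq q$, some member of $\mathcal{A}'$ fits $Y$ whenever some member of $\mathcal{A}$ does.

We use the exterior-algebra method of Lov\'asz~\cite{Lovasz77}, made algorithmic in~\cite{FLPS16,Marx09}. Apply Theorem~\ref{thm:main} with $r:=p+q$. For $X\subseteq U$, let $\omega(X)$ be the exterior product of the columns in $X$. For $X\in\mathcal{A}$ and $|Y|\leq q$, the set $X$ fits $Y$ exactly when $\omega(X)\wedge\omega(Y)\neq 0$. This expression is linear in $\omega(X)$. Hence any subfamily whose vectors form a basis of the span of $\{\omega(X)\colon X\in\mathcal{A}\}$ is $q$-representative, and it has at most $\binom{p+q}{p}$ members. The coordinates of $\omega(X)$ are $p\times p$ minors, so Gaussian elimination finds such a basis in time polynomial in $|\mathcal{A}|$, $2^r$, and the encoding length of the representation.

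\subsection{Gammoid Parity}

In the \emph{$b$-parity problem}, $U$ is partitioned into blocks of size $b$, and we ask for $k$ blocks whose union is linked. Marx~\cite{Marx09} gave a randomized FPT algorithm for linear matroids, and Lokshtanov et al.~\cite{LMPS18} derandomized it when a representation is given.

Let $\mathcal{A}_0:=\{\emptyset\}$. For $j=1,\dots,k$, form all linked sets obtained by adding a new block to a member of $\mathcal{A}_{j-1}$. Let $\mathcal{A}_j$ be a $(k-j)b$-representative subfamily of these sets, computed as above with $r=kb$. By induction, if a solution exists, then some member of $\mathcal{A}_j$ can be completed to a solution with $k-j$ further blocks. Thus a solution exists exactly when $\mathcal{A}_k\neq\emptyset$. Each family has at most $2^{kb}$ members, so the algorithm is deterministic and FPT parameterized by $k+b$.

\begin{thebibliography}{99}

\bibitem{ASSS16} M.~Agrawal, C.~Saha, R.~Saptharishi, and N.~Saxena. Jacobian hits circuits: Hitting sets, lower bounds for depth-$D$ occur-$k$ formulas and depth-3 transcendence degree-$k$ circuits. \emph{SIAM Journal on Computing}, 45, 2016.

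\bibitem{BMS13} M.~Beecken, J.~Mittmann, and N.~Saxena. Algebraic independence and blackbox identity testing. \emph{Information and Computation}, 222, 2013.

\bibitem{CGGRT26} A.~Chatterjee, S.~Ghosh, R.~Gurjar, R.~Raj, and T.~Thierauf. Bipartite matching is in NC. Preprint, 2026.

\bibitem{Cygan15} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{FGT16} S.~Fenner, R.~Gurjar, and T.~Thierauf. Bipartite perfect matching is in quasi-NC. In \emph{STOC}, 2016.

\bibitem{FLPS16} F.~V. Fomin, D.~Lokshtanov, F.~Panolan, and S.~Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. \emph{Journal of the ACM}, 63, 2016.

\bibitem{Frank81} A.~Frank. A weighted matroid intersection algorithm. \emph{Journal of Algorithms}, 2, 1981.

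\bibitem{GR08} A.~Gabizon and R.~Raz. Deterministic extractors for affine sources over large fields. \emph{Combinatorica}, 28, 2008.

\bibitem{Geelen99} J.~F. Geelen. Maximum rank matrix completion. \emph{Linear Algebra and its Applications}, 288, 1999.

\bibitem{Goel26} D.~Goel. Deterministic exact matching in subexponential time. arXiv:2612.04427, 2026.

\bibitem{GT20} R.~Gurjar and T.~Thierauf. Linear matroid intersection is in quasi-NC. \emph{Computational Complexity}, 29, 2020.

\bibitem{HKM05} N.~J.~A. Harvey, D.~R. Karger, and K.~Murota. Deterministic network coding by matrix completion. In \emph{SODA}, 2005.

\bibitem{IP73} A.~W. Ingleton and M.~J. Piff. Gammoids and transversal matroids. \emph{Journal of Combinatorial Theory, Series B}, 15, 1973.

\bibitem{IKS10} G.~Ivanyos, M.~Karpinski, and N.~Saxena. Deterministic polynomial time algorithms for matrix completion problems. \emph{SIAM Journal on Computing}, 39, 2010.

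\bibitem{KKPW22} E.~J. Kim, S.~Kratsch, M.~Pilipczuk, and M.~Wahlstr\"om. Directed flow-augmentation. In \emph{STOC}, 2022.

\bibitem{KS26} S.~Kopparty and S.~Saraf. On the CGGRT criterion for detecting bipartite perfect matchings in NC. arXiv:2607.15554, 2026.

\bibitem{KW20} S.~Kratsch and M.~Wahlstr\"om. Representative sets and irrelevant vertices: New tools for kernelization. \emph{Journal of the ACM}, 67, 2020.

\bibitem{LMPS18} D.~Lokshtanov, P.~Misra, F.~Panolan, and S.~Saurabh. Deterministic truncation of linear matroids. \emph{ACM Transactions on Algorithms}, 14, 2018.

\bibitem{LMPSZ18} D.~Lokshtanov, P.~Misra, F.~Panolan, S.~Saurabh, and M.~Zehavi. Quasipolynomial representation of transversal matroids with applications in parameterized complexity. In \emph{ITCS}, 2018.

\bibitem{Lovasz77} L.~Lov\'asz. Flats in matroids and geometric graphs. In \emph{Combinatorial Surveys}. Academic Press, 1977.

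\bibitem{Marx06} D.~Marx. Parameterized graph separation problems. \emph{Theoretical Computer Science}, 351, 2006.

\bibitem{Marx09} D.~Marx. A parameterized view on matroid optimization problems. \emph{Theoretical Computer Science}, 410, 2009.

\bibitem{Mason72} J.~H. Mason. On a class of matroids arising from paths in graphs. \emph{Proceedings of the London Mathematical Society}, 25, 1972.

\bibitem{MPRS20} P.~Misra, F.~Panolan, M.~S. Ramanujan, and S.~Saurabh. Linear representation of transversal matroids and gammoids parameterized by rank. \emph{Theoretical Computer Science}, 818, 2020.

\bibitem{Tsatsomeros00} M.~J. Tsatsomeros. Principal pivot transforms: Properties and applications. \emph{Linear Algebra and its Applications}, 307, 2000.

\bibitem{Viola09} E.~Viola. The sum of $d$ small-bias generators fools polynomials of degree $d$. \emph{Computational Complexity}, 18, 2009.

\end{thebibliography}
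\end{document}
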